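\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=14.8cm,textheight=24.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{mainthm}{Theorem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{^{-1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\mids}{\,|\,}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{A short proof of the vastness criterion for\\ outer automorphism groups of RAAGs}
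\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guirardel and Sale found a single condition on a graph $\Gamma$ that decides whether $\Out(\A_\Gamma)$ is SQ-universal, involves all finite groups, virtually has many quasimorphisms, or fails to be boundedly generated. We give a short proof of their theorem and of the trichotomy behind it.

The main step is to show that a separating intersection of links makes $\Out(\A_\Gamma)$ large when all equivalence classes are abelian. Using one of its three vertices as a base point, we write down a virtual epimorphism onto $\Z/2*\Z/3$. No homological representation, action on a tree, or generating set of the Torelli group is needed.
\end{abstract}

A finite simplicial graph $\Gamma$ determines a right-angled Artin group (RAAG) $\A_\Gamma$, with a generator for each vertex and a commutation relation for each edge. The family of groups $\Out(\A_\Gamma)$ contains both $\Out(\F_n)$ and $\GL_n(\Z)$. Guirardel and Sale \cite{GS} studied four properties which, for $n\geq 3$, hold for the former and fail for the latter.

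A group $G$ is \emph{SQ-universal} if each countable group is a subgroup of a quotient of $G$. It \emph{involves} a finite group $F$ if $F$ is a quotient of a finite index subgroup of $G$. Write $\QH(G)$ for the space of homogeneous quasimorphisms, that is, of maps $f:G\to\mathbb{R}$ that are homomorphisms on cyclic subgroups and for which $f(gh)-f(g)-f(h)$ is bounded. Then $G$ \emph{virtually has many quasimorphisms} if $\dim\QH(H)=\infty$ for some $H$ of finite index. Finally, $G$ is \emph{boundedly generated} if it is a product $\grp{g_1}\cdots\grp{g_k}$ of finitely many cyclic subgroups.

Two notions about $\Gamma$ enter the answer. Let $\lk(v)$ be the set of neighbours of a vertex $v$, and let $\st(v)=\lk(v)\cup\{v\}$. One says that $v$ \emph{dominates} $u$, and writes $u\leq v$, if $\lk(u)\subset\st(v)$ \cite{Ser}. This is a preorder. Each of its equivalence classes is either a clique, and is then called \emph{abelian}, or spans no edge \cite[Lemma 2.3]{CV}. A \emph{separating intersection of links}, or SIL, is a triple $(x,y\mids z)$ of distinct, pairwise non-adjacent vertices such that every path from $z$ to $\{x,y\}$ meets $\lk(x)\cap\lk(y)$ \cite{GPR}.

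\begin{mainthm}[Guirardel--Sale]\label{thm:main}
For a finite graph $\Gamma$, each of the following statements implies the others:
\begin{itemize}
\item[$(*)$] $\Gamma$ contains a SIL, a non-abelian equivalence class, or an abelian equivalence class with exactly two vertices;
\item $\Out(\A_\Gamma)$ is SQ-universal;
\item every finite group is involved in $\Out(\A_\Gamma)$;
\item $\Out(\A_\Gamma)$ virtually has many quasimorphisms;
\item $\Out(\A_\Gamma)$ fails to be boundedly generated.
\end{itemize}
\end{mainthm}

This rests on a structural result, which we also prove in full. Let $\Out^0(\A_\Gamma)$ be the finite index subgroup generated by transvections and partial conjugations. Recall that a group is \emph{large} if $\F_2$ is a quotient of one of its finite index subgroups.

\begin{mainthm}[Guirardel--Sale]\label{thm:tricho}
The following hold for every finite graph $\Gamma$.
\begin{itemize}
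\item[\textup{(1a)}] A non-abelian equivalence class of size $n$ gives an epimorphism from $\Out^0(\A_\Gamma)$ to the determinant one subgroup $\Out^+(\F_n)$ of $\Out(\F_n)$. An abelian class of size $2$ gives an epimorphism to $\SL_2(\Z)$.
\item[\textup{(1b)}] If every class is abelian and there is a SIL, then $\Out(\A_\Gamma)$ is large.
\item[\textup{(2)}] If every class is abelian and there is no SIL, then $\Out^0(\A_\Gamma)$ maps onto $\prod_i\SL_{n_i}(\Z)$ with finitely generated nilpotent kernel, where the $n_i$ are the sizes of the classes.
\end{itemize}
\end{mainthm}

Most of the work in \cite{GS} goes into (1b). A sequence of combinatorial lemmas produces a ``special SIL'', which gives a map to $\Out(\Z^a*\Z^b*\Z^c)$. The image is then shown to be large by one of two unrelated arguments, depending on which partial conjugations it contains. One computes the action on the homology of a double cover. The other uses the rigidity of Bass--Serre trees, first to pass to $\Aut(\Z^a*\Z^b)$ and then to split the image as an amalgam or an HNN extension. Later work quotes (1b) \cite{Sale}, proves an analogue for Coxeter groups \cite{SS1}, or extends (1a) and (2) to graph products \cite{SS2}. We know of no other proof of (1b).

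Here one construction covers all cases. Take a SIL $(x,y\mids z)$ for which $\deg x+\deg y$ is least. Lift the generators of $\Out^0(\A_\Gamma)$ to automorphisms that do not multiply $z$ on the left, and erase every letter outside the classes of $x$ and $y$. The vertex $z$ acts as a base point: it removes the ambiguity by inner automorphisms, so that one gets a homomorphism
$$\Out^0(\A_\Gamma)\to\Aut(\Z^a*\Z^b)$$
whose image contains all inner automorphisms. This image virtually fixes, up to conjugacy, an epimorphism $\Z^a*\Z^b\to\Z/2*\Z/3$. Recording the conjugating element proves largeness.

The proof of (2) in \cite{GS} depends on Day's theorem giving generators for the Torelli group \cite{Day09}. We replace it by the observation that, under the hypotheses of (2), a product of right transvections is determined by its matrix. The only general theorem about $\Aut(\A_\Gamma)$ that we use is the Laurence--Servatius generation theorem. As in \cite{GS}, the known behaviour of $\Out(\F_n)$ and $\SL_n(\Z)$ is quoted in order to pass from Theorem \ref{thm:tricho} to Theorem \ref{thm:main}.

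Several ingredients are borrowed. From \cite{GS} we take the trichotomy itself, the proof of (1a), and the idea of choosing a SIL minimally. The target $\Aut(\Z^a*\Z^b)$ and the passage to finite free factors appear there in the second of the two arguments above \cite[\S3.3.2]{GS}. For conjugating automorphisms of graph products, where no base point is needed, a map to the automorphisms of a free product of two groups is used by Genevois and Varghese \cite{GV}. Lifting outer classes by discarding one partial conjugation for each multiplier goes back to \cite{GPR}. The relations used for (2) are known \cite{GPR,CRSV,Day11,Sale}, and our argument recovers a splitting due to Sale \cite[Proposition 6]{Sale}.

Section \ref{sec:prelim} fixes notation and reduces Theorem \ref{thm:main} to Theorem \ref{thm:tricho}. Sections \ref{sec:classes}, \ref{sec:SIL} and \ref{sec:noSIL} prove (1a), (1b) and (2) respectively.

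\section{Preliminaries}\label{sec:prelim}

\subsection{Right-angled Artin groups}

We identify a set of vertices $S$ with the subgraph it induces. It generates a subgroup $\A_S$, and killing the other vertices defines a retraction $r_S:\A_\Gamma\to\A_S$. We write $\ad_g(h)=ghg\m$, and compose maps from right to left.

\subsubsection{Domination and separation}

Write $u\sim v$ for equivalent vertices and $[v]$ for the class of $v$. The vertices of an abelian class all have the same star. Say that $u$ \emph{separates} $a$ from $b$ if $a$ and $b$ lie outside $\st(u)$ and belong to different components of $\Gamma\setminus\st(u)$.

\begin{fact}\label{fact}
Suppose that $a\leq b$.
\begin{itemize}
\item[\textup{(i)}] We have $\deg a\leq\deg b$, with equality only if $a\sim b$.
\item[\textup{(ii)}] If $a\notin\st(b)$, then $\{a\}$ is a component of $\Gamma\setminus\st(b)$.
\item[\textup{(iii)}] If $u$ separates $a$ from $b$, then $a\leq u$.
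\end{itemize}
\end{fact}

\begin{proof}
The relation $a\leq b$ says that $\lk(a)\setminus\{b\}\subset\lk(b)\setminus\{a\}$, which gives (i). Every neighbour of $a$ lies in $\st(b)$, which gives (ii). For the same reason, a neighbour of $a$ outside $\st(u)$ would connect $a$ to $b$ in $\Gamma\setminus\st(u)$, which gives (iii).
\end{proof}

We handle SILs only through the following variant of \cite[Lemma 4.5]{GPR}.

\begin{lem}\label{lem:SIL}
A triple $(x,y\mids z)$ is a SIL exactly when $x$ separates $y$ from $z$ and $y$ separates $x$ from $z$.
\end{lem}

\begin{proof}
A SIL has both properties, since both stars contain $\lk(x)\cap\lk(y)$. Conversely, assume both properties. The three vertices are then distinct and pairwise non-adjacent. On a path from $z$ to $\{x,y\}$, let $p$ be the first vertex in $\st(x)\cup\st(y)$, say $p\in\st(x)$. If $p\notin\st(y)$, we could go from $z$ to $p$ and on to $x$ while avoiding $\st(y)$. Hence $p\in\st(x)\cap\st(y)=\lk(x)\cap\lk(y)$.
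\end{proof}

\subsubsection{Automorphisms}

An \emph{elementary automorphism} with \emph{multiplier} $v$ is one of the following, where unmentioned vertices are fixed:
\begin{itemize}
\item a (right) \emph{transvection} $R_u^v:u\mapsto uv$, where $u\leq v$ and $u\neq v$;
\item a \emph{partial conjugation} $C_K^v:k\mapsto vkv\m$ for $k\in K$, where $K$ is a union of components of $\Gamma\setminus\st(v)$.
\end{itemize}
The \emph{complement} of $C_K^v$ is $C_{K'}^v$, where $K'$ is the union of the remaining components. Their product is $\ad_v$, so they are mutually inverse in $\Out(\A_\Gamma)$.

The left transvection $u\mapsto vu$ equals $R_u^v$ or $C_{\{u\}}^vR_u^v$, so the elementary automorphisms generate $\Out^0(\A_\Gamma)$. By \cite{Ser,Lau}, they generate $\Aut(\A_\Gamma)$ together with the inversions of vertices and the symmetries of $\Gamma$. The latter generate a finite group normalising $\Out^0(\A_\Gamma)$, which therefore has finite index. Classically, $\Out^0(\Z^n)=\SL_n(\Z)$ and $\Out^0(\F_n)=\Out^+(\F_n)$.

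\subsection{Vastness properties}

We quote the following results about the extreme cases.

\begin{thm}\label{thm:known}\
\begin{itemize}
\item[\textup{(i)}] Let $G$ be $\F_2$, or $\Out(\F_n)$ with $n\geq3$. Then $G$ is SQ-universal \cite{HNN,DGO}, the space $\QH(G)$ is infinite dimensional \cite{Bro,BF}, and $G$ maps onto alternating or symmetric groups of arbitrarily large degree \textup(for $\Out(\F_n)$, see \cite{Gil}\textup).
\item[\textup{(ii)}] Let $n\geq3$. Then $\SL_n(\Z)$ is boundedly generated \cite{CK}, its normal subgroups are finite or of finite index \cite{Mar}, and some finite group is not involved in it \cite[Ch.~4]{LR}.
\end{itemize}
\end{thm}

We also use that SQ-universality passes to and from finite index subgroups \cite{PMN}, and that there are uncountably many finitely generated groups \cite{BHN}. Note that pulling back by an epimorphism is injective on $\QH$. By homogeneity, so is restricting to a finite index subgroup.

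\begin{lem}\label{lem:BG}
A boundedly generated group does not virtually have many quasimorphisms.
\end{lem}

\begin{proof}
Let $G=\grp{g_1}\cdots\grp{g_k}$. It suffices to consider a normal subgroup $H$ of finite index $m$. Given $g_1^{a_1}\cdots g_k^{a_k}\in H$, divide each $a_i$ by $m$ and move the remainders to the right. This rewrites the element as $h_1^{b_1}\cdots h_k^{b_k}h_0$, with all $h_i$ in a fixed finite subset of $H$. A homogeneous quasimorphism of $H$ vanishing on this subset is bounded, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:tricho}]
Let $G=\Out(\A_\Gamma)$. If $(*)$ holds, then (1a) or (1b) applies. As $\Out^+(\F_2)\simeq\SL_2(\Z)$ is large, a finite index subgroup of $G$ maps onto $\F_2$ or onto $\Out^+(\F_n)$ with $n\geq3$. By Theorem \ref{thm:known}(i), $G$ is SQ-universal and virtually has many quasimorphisms. By Lemma \ref{lem:BG}, it is not boundedly generated. It involves $\Alt(m)$ for arbitrarily large $m$, and hence, on taking preimages of subgroups, every finite group.

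If $(*)$ fails, then by (2), $G$ has a finite subnormal series whose factors are finite, cyclic, or $\SL_n(\Z)$ with $n\geq3$. By Theorem \ref{thm:known}(ii), each factor is boundedly generated, satisfies the ascending chain condition on normal subgroups, and involves $\Alt(m)$ for only finitely many $m$. These three properties pass to extensions, and so hold for $G$. For the last one, note that a simple group involved in an extension of $Q$ by a normal subgroup $N$ is involved in $N$ or in $Q$, since a normal subgroup has full or trivial image in a simple quotient.

Lemma \ref{lem:BG} now leaves only SQ-universality to rule out. By the chain condition, each normal subgroup of $G$ is the normal closure of a finite set. Thus $G$ has countably many quotients, and only countably many finitely generated groups embed in them.
\end{proof}

\section{Projecting to an equivalence class}\label{sec:classes}

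This section proves assertion (1a), in the following form.

\begin{prop}\label{prop:class}
Let $S$ be an equivalence class of $\Gamma$.

Then $\Out^0(\A_\Gamma)$ maps onto $\Out^0(\A_S)$.
\end{prop}

We first set up the factor and restriction maps of \cite{CV,GS} for automorphisms rather than outer automorphisms, since this is what Section \ref{sec:SIL} requires.

For any set of vertices $S$, let $D=D(S)$ be the set of vertices dominated by some vertex of $S$. Call an elementary automorphism \emph{adapted} to $S$ if its multiplier is not in $D\setminus S$, or if it fixes $S$ pointwise. For $\phi\in\Aut(\A_\Gamma)$ put $\phi_S=r_S\circ\phi|_{\A_S}$, and observe that
\begin{equation}\label{eq:inner}
(\ad_g)_S=\ad_{r_S(g)}.
\end{equation}

\begin{lem}\label{lem:erase}
Let $H<\Aut(\A_\Gamma)$ be generated by elementary automorphisms adapted to $S$.

Then $H$ acts on the quotient $\A_D$ of $\A_\Gamma$, and generators with multiplier outside $D$ act trivially. This action preserves $\A_S$, and $\phi\mapsto\phi_S$ is a homomorphism $H\to\Aut(\A_S)$.
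\end{lem}

\begin{proof}
An elementary automorphism or its inverse sends a vertex $u\notin D$ to a conjugate of $u$, or to $uv^{\pm1}$ with $u\leq v$, and then $v\notin D$. So it preserves $\ker r_D$ and acts on $\A_D$. A generator of $H$ acts trivially if its multiplier is outside $D$, fixes $\A_S$ if its multiplier is in $D\setminus S$, and preserves $\A_S$ if its multiplier is in $S$. The resulting action of $\phi\in H$ on $\A_S$ is $\phi_S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:class}]
A vertex of $D\setminus S$ dominates no vertex of $S$. By Fact \ref{fact}(iii), it separates no two of them. So every transvection is adapted to $S$, and every partial conjugation is adapted or has an adapted complement. The group $H$ generated by the adapted elementary automorphisms thus maps onto $\Out^0(\A_\Gamma)$. By Lemma \ref{lem:erase} and \eqref{eq:inner}, $\phi\mapsto\phi_S$ induces a homomorphism $\Out^0(\A_\Gamma)\to\Out(\A_S)$.

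Each generator goes to an elementary automorphism or to the identity. For distinct $u,v\in S$, the image contains $R_u^v$, and also $C_{\{u\}}^v$ when $S$ is non-abelian. Hence the image is $\Out^0(\A_S)$.
\end{proof}

\section{Largeness from a SIL}\label{sec:SIL}

We turn to assertion (1b). Since $\Z/2*\Z/3$ contains $\F_2$ with finite index, it suffices to prove the following.

\begin{prop}\label{prop:large}
Suppose that every equivalence class of $\Gamma$ is abelian and that $\Gamma$ has a SIL.

Then a finite index subgroup of $\Out^0(\A_\Gamma)$ maps onto $\Z/2*\Z/3$.
\end{prop}

We choose a SIL, use it to map $\Out^0(\A_\Gamma)$ to the automorphism group of a free product, and then examine the image.

\subsection{Choosing the SIL}

Fix a SIL $(x,y\mids z)$ minimising $\deg x+\deg y$, and put
$$X=[x],\qquad Y=[y],\qquad S=X\cup Y,\qquad D=D(S).$$
Each vertex of $X$ has star $\st(x)$, and each vertex of $Y$ has star $\st(y)$. So $X$, $Y$ and $\{z\}$ are disjoint cliques with no edge between them, and
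$$\A_S=\A_X*\A_Y,\qquad \A_{S\cup\{z\}}=\A_S*\grp{z}.$$
The vertex $z$ may belong to $D$. It is adjacent to no vertex of $D$, since it lies outside $\st(x)\cup\st(y)$.

\begin{lem}\label{lem:minimal}
Let $u\in D\setminus S$.

Then $u$ separates no two vertices of $S\cup\{z\}$, and it dominates no vertex of $S\cup\{z\}$ different from $u$.
\end{lem}

\begin{proof}
By symmetry, assume that $u\leq x$. Then $u\notin\st(y)$, and $\deg u<\deg x$ by Fact \ref{fact}(i). Put $w=z$ if $u\neq z$, and $w=x$ if $u=z$.

The vertex $y$ separates $u$ from $w$. If $u=z$, this is Lemma \ref{lem:SIL}. If $u\neq z$, a path from $u$ to $z$ avoiding $\st(y)$ would have its second vertex in $\st(x)$, and would give a path from $x$ to $z$ avoiding $\st(y)$.

In particular $y,w\notin\st(u)$. By minimality, $(u,y\mids w)$ is not a SIL. So by Lemma \ref{lem:SIL}, some path $\gamma$ from $y$ to $w$ avoids $\st(u)$. This path meets $\st(x)$, because it either ends at $x$ or joins $y$ to $z$. Hence every vertex of $S\cup\{z\}$ other than $u$ lies on $\gamma$ or is adjacent to it. Those outside $\st(u)$ therefore lie in one component of $\Gamma\setminus\st(u)$.

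This component contains the two vertices $y$ and $w$, so $u$ dominates neither of them, by Fact \ref{fact}(ii). Nor does $u$ dominate $x$, since $u\notin X$. The second assertion follows.
\end{proof}

\subsection{Using $z$ as a base point}

Call a partial conjugation $C_K^u$ \emph{based} if $z\notin K$ and, in case $u=z$, also $y\notin K$. Let $H<\Aut(\A_\Gamma)$ be generated by all right transvections and all based partial conjugations. Every partial conjugation is based or has a based complement, so $H$ maps onto $\Out^0(\A_\Gamma)$.

Lemma \ref{lem:minimal} shows that
\begin{equation}\label{eq:fix}
\text{every generator of $H$ with multiplier $u\in D\setminus S$ fixes $S\cup\{z\}$ pointwise.}
\end{equation}
Indeed, this is immediate for transvections. For a based $C_K^u$, the vertex $z$ (or $y$, if $u=z$) lies outside $K\cup\st(u)$, so $K$ misses $S\cup\{z\}$. By Lemma \ref{lem:erase}, we get a homomorphism
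$$\theta:H\to\Aut(\A_S),\qquad \theta(\phi)=\phi_S.$$

\begin{lem}\label{lem:base}
If $\ad_g\in H$, then $\theta(\ad_g)$ is trivial. Hence $\theta(H)$ is a quotient of $\Out^0(\A_\Gamma)$.
\end{lem}

\begin{proof}
Let $p:\A_\Gamma\to\A_S*\grp z$ be the retraction. We claim that $p(\phi(z))\in\grp z\A_S$ for all $\phi\in H$.

Suppose that $z\in D$. Then the action of $H$ on $\A_D$ preserves the coset $z\A_S$. Indeed, it preserves $\A_S$, a generator with multiplier $u\in S$ sends $z$ to $z$ or $zu$, and the other generators fix $z$ in $\A_D$ by Lemma \ref{lem:erase} and \eqref{eq:fix}. As $p$ factors through $\A_D$, the claim holds.

Suppose that $z\notin D$. Then $E=\{w\mid z\leq w\}$ is disjoint from $S$, so $p(\A_E)=\grp z$, and it suffices to see that $H$ preserves $\A_E$. For this we check that a generator moving some $w\in E$ has its multiplier $u$ in $E$. For a transvection, $z\leq w\leq u$. For a based $C_K^u$ with $u\neq z$, we have $w\in K$ and $z\notin K$. Moreover $u\notin\lk(z)$, because $\lk(z)\subset\st(w)$. So $u$ separates $z$ from $w$, and $z\leq u$ by Fact \ref{fact}(iii). This proves the claim.

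Now let $\ad_g\in H$ and $h=p(g)$. The claim gives $hzh\m=z^ka$ with $a\in\A_S$. Killing $z$ shows that $a=1$, and killing $\A_S$ shows that $k=1$. Thus $h$ centralises $z$ in $\A_S*\grp z$, so $h\in\grp z$. Therefore $r_S(g)=1$, and \eqref{eq:inner} concludes.
\end{proof}

\subsection{Mapping onto $\Z/2*\Z/3$}

\begin{proof}[Proof of Proposition \ref{prop:large}]
By Lemma \ref{lem:base}, we may work with $\theta(H)$. Let $T_S<\Aut(\A_S)$ be generated by the $R_w^u$ with $w,u\in S$ distinct and $w\leq u$ in $\Gamma$. We first show that
\begin{equation}\label{eq:image}
\theta(H)=\Inn(\A_S)\,T_S .
\end{equation}
Generators with multiplier outside $S$ have trivial image, and the images of the transvections generate $T_S$. A partial conjugation with multiplier $u\in X$ fixes $X$ and conjugates all or none of the clique $Y$. As $u$ centralises $\A_X$, its image is $\ad_u$ or trivial. The value $\ad_u$ is attained: $u$ separates $y$ from $z$, so the partial conjugation of the component containing $y$ is based. The same holds for $u\in Y$, and \eqref{eq:image} follows.

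Since $x\not\sim y$ and \eqref{eq:image} is symmetric in $x$ and $y$, we may now assume that $x\not\leq y$. Then $T_S$ preserves $\A_X$. If $y\not\leq x$, it also preserves $\A_Y$. If $y\leq x$, then $Y=\{y\}$ by Fact \ref{fact}(ii), and $T_S$ preserves $y\A_X$. Either way, $\tau(S)\subset\A_Y\A_X$ for every $\tau\in T_S$.

Let $Q=\grp{s,t\mid s^2,t^3}$, and let $\pi:\A_S\to Q$ send each vertex of $X$ to $s$ and each vertex of $Y$ to $t$. For $\tau\in T_S$, the homomorphism $\pi\circ\tau$ maps $S$ into the six-element set $\grp t\grp s$, so there are finitely many such homomorphisms. By \eqref{eq:image}, the $Q$-conjugacy class of $\pi$ has a finite orbit under $\theta(H)$. Its stabiliser $G_0$ has finite index and contains $\Inn(\A_S)$.

As $\pi$ is onto and $Q$ has trivial centre, each $\phi\in G_0$ determines a unique $q(\phi)\in Q$ with
$$\pi\circ\phi=\ad_{q(\phi)}\circ\,\pi .$$
By uniqueness, $q:G_0\to Q$ is a homomorphism. It is onto because $q(\ad_g)=\pi(g)$.
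\end{proof}

\section{A nilpotent kernel when there is no SIL}\label{sec:noSIL}

It remains to prove assertion (2).

\begin{prop}\label{prop:noSIL}
Suppose that $\Gamma$ has no SIL, and that its equivalence classes are abelian, of sizes $n_1,\dots,n_k$.

Then $\Out^0(\A_\Gamma)$ maps onto $\prod_i\SL_{n_i}(\Z)$ with finitely generated nilpotent kernel.
\end{prop}

We keep these hypotheses throughout the section, and treat transvections and partial conjugations in turn. Let $\sigma$ denote the action of (outer) automorphisms on the abelianisation of $\A_\Gamma$, and let $T<\Aut(\A_\Gamma)$ be generated by the right transvections.

\begin{lem}\label{lem:T}
The map $\sigma$ is injective on $T$.
\end{lem}

\begin{proof}
Fix a vertex $v$ and let $\Delta=\{w\neq v\mid v\leq w\}$. This is a clique. Indeed, if $x,y\in\Delta$ were distinct and non-adjacent, neither could lie in $\lk(v)\subset\st(x)\cap\st(y)$, and $(x,y\mids v)$ would be a SIL by Fact \ref{fact}(ii) and Lemma \ref{lem:SIL}.

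If $[v]=\{v\}$, then $T$ preserves $\A_\Delta$ and the coset $v\A_\Delta$. Otherwise $v$ has the same star as some vertex of $\Delta$, so the $T$-invariant subgroup $\A_{\Delta\cup\{v\}}$ is abelian. In both cases the $T$-orbit of $v$ lies in the set $\grp v\A_\Delta$, which injects into the abelianisation. So an element of $T\cap\ker\sigma$ fixes $v$.
\end{proof}

\begin{lem}\label{lem:relations}
Let $c=C_K^w$, and let $\alpha$ be an elementary automorphism with multiplier $v\notin K$.
\begin{itemize}
\item[\textup{(i)}] If $\alpha$ fixes $w$, then $\alpha$ commutes with $c$.
\item[\textup{(ii)}] If $\alpha=R_w^v$ and $\varepsilon=\pm1$, then $\alpha^{\varepsilon}c\,\alpha^{-\varepsilon}=\big(C^v_{K\setminus\st(v)}\big)^{\varepsilon}c$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Both automorphisms fix $v$ and $w$, and each multiplies a vertex $k$ on the left and right by powers of its own multiplier. So $\alpha c(k)=c\alpha(k)$, unless $v\notin\st(w)$ and both of them move $k$. In that case $w$ separates $v$ from $k$, and in particular $k\notin\st(v)$. Also $v$ separates $w$ from $k$: this is clear if $\alpha$ is a partial conjugation, and follows from Fact \ref{fact}(ii) if $\alpha=R_k^v$. Then $(v,w\mids k)$ is a SIL, which is excluded.

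(ii) The neighbours of $K$ outside $K$ lie in $\lk(w)\subset\st(v)$, so $K\setminus\st(v)$ is a union of components of $\Gamma\setminus\st(v)$. Both sides of the formula conjugate the vertices of $K$ by $wv^\varepsilon$ and fix the other vertices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noSIL}]
List the vertices by increasing degree, keeping each class together. By Fact \ref{fact}(i), the matrices in $\sigma(\Out^0(\A_\Gamma))$ are block triangular. Their diagonal blocks define a homomorphism to $\prod_i\SL_{n_i}(\Z)$, whose kernel we call $P$.

By Lemma \ref{lem:T}, we may regard $T$ both as a subgroup of $\Out^0(\A_\Gamma)$ and as a group of matrices. Call $R_w^v$ \emph{strict} if $w\not\sim v$. The non-strict transvections generate the block diagonal group, which maps isomorphically onto $\prod_i\SL_{n_i}(\Z)$. The strict ones lie in $P$, so their normal closure in $T$ is $N=T\cap P$. Being a group of unitriangular integer matrices, $N$ is finitely generated and nilpotent.

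Let $\mathcal C_d<\Out^0(\A_\Gamma)$ be generated by the partial conjugations whose multiplier has degree at least $d$. Passing to the complement only inverts a partial conjugation in $\Out(\A_\Gamma)$. So, for any partial conjugation $c$ and any elementary $\alpha$, we can arrange that one of the two cases of Lemma \ref{lem:relations} applies. Together with Fact \ref{fact}(i), this shows that $\mathcal C_0$ is abelian, that each $\mathcal C_d$ is normal in $\Out^0(\A_\Gamma)$, and that strict transvections act trivially on $\mathcal C_d/\mathcal C_{d+1}$. Hence $N$ acts trivially on these quotients too.

Now $\Out^0(\A_\Gamma)=\mathcal C_0T$ and $\mathcal C_0\subset P$, so $P=\mathcal C_0N$ is finitely generated. The quotient $P/\mathcal C_0$ is nilpotent, $P$ centralises every $\mathcal C_d/\mathcal C_{d+1}$, and $\mathcal C_d$ is trivial for large $d$. Therefore $P$ is nilpotent.
\end{proof}

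Propositions \ref{prop:class}, \ref{prop:large} and \ref{prop:noSIL} give Theorem \ref{thm:tricho}, and with it Theorem \ref{thm:main}.

\end{document}
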